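\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\rdist}{\hat{\mathbf{d}}}
\newcommand{\ball}{\mathbf{ball}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\rrips}{\hat{\mathcal{R}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cQ}{\overline{\mathcal{Q}}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\cnet}{\overline{\mathcal{N}}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\parent}{\mathrm{par}}

\begin{document}
\title{Linear-Size Vietoris--Rips Approximations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheehy proved that the persistence diagram of the Vietoris--Rips filtration of $n$ points in a doubling metric can be approximated, to any fixed factor greater than one, by a filtration of size $O(n)$ that is computable in $O(n\log n)$ expected time.
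We give a short proof with the same approximation factor, size, and running time.
It rests on a one-line definition: two points are adjacent at scale $\alpha$ if, for every $\beta\ge\alpha$, their ancestors in the net at scale $\beta$ are within distance $\beta$.
A deleted point then has exactly the same neighbors as its parent.
This single fact shows that deletions preserve the homotopy type, and it also tells the algorithm where to find the edges.

The ordinary and the zigzag sparse filtrations are treated together.
We also recover the theorem for the particular weighted filtrations that Sheehy defined.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Vietoris--Rips filtration describes the shape of a finite metric space at all scales, but it eventually contains every subset of the input.
Most of these simplices ought to be unnecessary, because at scale $\alpha$ a point can be replaced by any other point within distance $\e\alpha$ at little cost.
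The difficulty is to make such replacements consistently across all scales.

Sheehy~\cite{sheehy} overcame this difficulty.
Given $n$ points with doubling dimension $d$ and a parameter $0<\e\le\frac13$, he constructed a filtration and a zigzag filtration whose persistence diagrams are $\frac{1}{1-2\e}$-approximations to the Vietoris--Rips diagram.
Each has at most $(1/\e)^{O(kd)}n$ simplices of dimension $k$.
For fixed $\e$ and $d$, each has total size $O(n)$ and can be built in $O(n\log n)$ expected time.

This paper gives a simpler proof of all of these claims.
Let $\pi_\beta(p)$ be the ancestor that replaces $p$ at scale $\beta$ in a hierarchy of nets.
It is tempting to join $p$ and $q$ at scale $\beta$ whenever $\dist(\pi_\beta(p),\pi_\beta(q))\le\beta$.
This does not give a filtration, since an edge can vanish when an ancestor changes.
We repair it by asking that the inequality hold at all larger scales too.
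The triangle inequality shows that the result is close to the Vietoris--Rips filtration.
Moreover, once a point is deleted, the rule cannot tell it from its parent, so it can be removed by elementary collapses.

Beyond the basic definitions, we use two published results, both also used in~\cite{sheehy}.
One is the stability of persistence diagrams.
The other is the net-tree algorithm of Har-Peled and Mendel, which our construction needs only for its running time.

\paragraph*{Outline}
Sections~\ref{sec:related} and~\ref{sec:background} cover earlier proofs and terminology.
Section~\ref{sec:relaxed} defines the relaxed distance and proves its two properties.
Section~\ref{sec:sparse} defines the sparse filtrations, and Section~\ref{sec:nettrees} supplies the hierarchy on which they are built.
All of the topology is in Section~\ref{sec:collapse}.
The approximation and size bounds follow in Section~\ref{sec:guarantees}, and the algorithm in Section~\ref{sec:algorithm} completes the proof.
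Section~\ref{sec:weighted} is a supplement that proves the same guarantees for the exact filtrations of~\cite{sheehy}.

\section{Related Work}\label{sec:related}

The original proof~\cite{sheehy} adds scale-dependent weights to the distances and shows that projections onto the nets are contiguous to the identity.
A second argument passes from the zigzag to an ordinary filtration.
We keep its plan of comparing the sparse filtrations with a relaxed filtration on all the points, and we keep its packing argument for the size.
Buchet et al.~\cite{buchet} recast the weighted construction using greedy permutations.
Dey, Fan, and Wang~\cite{dey} avoid weights, but their complexes are connected by simplicial maps rather than inclusions.

The best-known simplification is that of Cavanna, Jahanseir, and Sheehy~\cite{cavanna}.
For Vietoris--Rips complexes, it embeds the metric in $\ell_\infty$, proves a covering lemma for truncated balls, lifts the balls to convex sets one dimension higher, applies the Persistent Nerve Lemma, and shows that projecting back down is a homotopy equivalence.
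The edges are found by a separate data structure with three invariants.
That approach also covers \v Cech filtrations, which we do not consider.
Blaser and Brun~\cite{dowker,nerves} extend it to Dowker nerves using parent functions.
The proof below needs no embedding, convexity, or nerve theorem.

The closest work is that of Brehm and Hardering~\cite{sparips}.
Our hierarchies are essentially their contraction trees.
They define a sparse length and an ``implied length'' together, by a recursion with four cases, and they reduce both of the resulting complexes to a net one vertex at a time.
Our relaxed distance obeys the same recursion as their implied length, except at ties.
What we add is the closed formula~\eqref{eq:def}.
With this formula as the definition, both properties of the distance are immediate, with no recursion to unwind and no cases to check.
We also obtain the zigzag statement and a running time guarantee for all doubling inputs, which was not their aim.

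Removing a vertex whose link is a cone is a standard operation, studied by Barmak and Minian~\cite{barmak} under the name of strong collapse.
The lazy pruning of lists in our algorithm follows the friends lists of Har-Peled and Mendel~\cite{hpm}.
Finally, McCabe~\cite{mccabe} recently showed that linear-size approximations do not exist for general metrics.

\section{Background}\label{sec:background}

\paragraph*{Doubling metrics}
The input is a metric space $(P,\dist)$ with $n\ge2$ points, in which a distance can be evaluated in constant time.
We write $\ball(p,r)$ for the closed ball.
The space has \textbf{doubling dimension} at most $d$ if every ball is covered by $2^d$ balls of half the radius.
For $0<s\le r$, halving $\lceil\log_2(2r/s)\rceil$ times covers a ball of radius $r$ by at most $(4r/s)^d$ sets of diameter at most $s$.
So, such a ball contains at most $(4r/s)^d$ points with pairwise distances greater than $s$.

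\paragraph*{Simplicial Complexes}
For a simplicial complex $X$ and a set $V$, let $X[V]$ be the subcomplex of simplices contained in $V$.
If a simplex has exactly one proper coface, then removing both is an \textbf{elementary collapse}.
If a sequence of these takes $X$ to $Y$, then $Y\hookrightarrow X$ is a homotopy equivalence.
The \textbf{Vietoris--Rips filtration} $\rips$ consists of the complexes
\[
  \rips_\alpha:=\{\sigma\subseteq P:\dist(p,q)\le\alpha\text{ for all }p,q\in\sigma\},\qquad \alpha\ge0.
\]

\paragraph*{Persistence Diagrams}
Homology is taken over a field.
The homology groups of a filtration $\mathcal F$ and the maps induced by its inclusions form a persistence module.
The \textbf{persistence diagram} $\mathrm D\mathcal F$ lists the birth and death scales of the interval summands of this module, and so depends only on its isomorphism type.
The same is true for a \textbf{zigzag filtration}, whose inclusions may point either way~\cite{zigzag}.

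One diagram is a \textbf{$c$-approximation} to another if, after adding the diagonal to both with infinite multiplicity, there is a bijection between them that changes each coordinate by a factor of at most $c$.
On a logarithmic scale, the stability theorem of Chazal et al.\ reads as follows.

\begin{theorem}[Stability~\cite{stability}]\label{thm:stability}
Let $\mathcal A$ and $\mathcal B$ be filtrations of finite simplicial complexes with $\mathcal A_{\alpha/c}\subseteq\mathcal B_\alpha\subseteq\mathcal A_{c\alpha}$ for all $\alpha\ge0$.
Then $\mathrm D\mathcal B$ is a $c$-approximation to $\mathrm D\mathcal A$.
\end{theorem}

From now on, $0<\e\le\frac13$ and $c:=\frac1{1-2\e}$.

\section{A Relaxed Vietoris--Rips Filtration without Weights}\label{sec:relaxed}

Suppose that $P$ is arranged in a rooted tree.
Each point $p$ other than the root has a \textbf{parent} $p'$ and a \textbf{deletion time} $t_p$ with $0<t_p<t_{p'}$.
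The root has deletion time $\infty$.
The \textbf{open} and \textbf{closed nets} at scale $\alpha$ are
\[
  \net_\alpha:=\{p:t_p>\alpha\}\qquad\text{and}\qquad\cnet_\alpha:=\{p:t_p\ge\alpha\}.
\]
Let $\pi_\alpha(p)$ be the first of $p,p',p'',\dots$ that lies in $\net_\alpha$.

\begin{definition}
Such a tree is an \textbf{$\e$-hierarchy} if it has the following two properties, where $\kappa:=3/242$.
\begin{enumerate}
  \item \textbf{Covering:} $\dist(p,\pi_\alpha(p))\le\e\alpha$ for all $p\in P$ and $\alpha\ge0$.
  \item \textbf{Packing:} $\dist(p,q)>\kappa\e\min\{t_p,t_q\}$ for all distinct $p,q\in P$.
\end{enumerate}
\end{definition}

Section~\ref{sec:nettrees} shows that every finite metric space has one.
Fix an $\e$-hierarchy and order the points by decreasing deletion time, breaking ties arbitrarily.
We write $x\prec p$ if $x$ comes before $p$.
Parents precede their children, and each net is an initial segment of the order.

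Define the \textbf{relaxed distance} by
\begin{equation}\label{eq:def}
  \rdist(p,q):=\min\bigl\{\alpha\ge0:\ \dist(\pi_\beta(p),\pi_\beta(q))\le\beta\ \text{ for all }\beta\ge\alpha\bigr\}.
\end{equation}
The set on the right is a ray.
It is nonempty because $\pi_\beta$ sends every point to the root when $\beta$ is large.
It contains its infimum $\alpha$ because $\pi_\beta=\pi_\alpha$ for all $\beta$ slightly larger than $\alpha$.
Clearly, $\rdist$ is symmetric and $\rdist(p,p)=0$.

\begin{lemma}\label{lem:close}
For all $p,q\in P$, \ $(1-2\e)\,\rdist(p,q)\le\dist(p,q)\le(1+2\e)\,\rdist(p,q)$.
\end{lemma}
\begin{proof}
By covering and the triangle inequality, $\dist(\pi_\beta(p),\pi_\beta(q))$ differs from $\dist(p,q)$ by at most $2\e\beta$.
It is therefore at most $\beta$ whenever $(1-2\e)\beta\ge\dist(p,q)$, which gives the first inequality.
Taking $\beta=\rdist(p,q)$ gives $\dist(p,q)\le\beta+2\e\beta$, which is the second.
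\end{proof}

\begin{lemma}[Twin Lemma]\label{lem:twin}
If $t_p\le\alpha<\infty$, then for all $x\in P$,
\[
  \rdist(p,x)\le\alpha\iff\rdist(p',x)\le\alpha.
\]
\end{lemma}
\begin{proof}
For every $\beta\ge\alpha$, we have $\pi_\beta(p)=\pi_\beta(p')$.
\end{proof}

The \textbf{relaxed filtration} $\rrips$ consists of the complexes
\[
  \rrips_\alpha:=\{\sigma\subseteq P:\rdist(p,q)\le\alpha\text{ for all }p,q\in\sigma\}.
\]
Since $1+2\e\le c$, Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:sandwich}
  \rips_{\alpha/c}\subseteq\rrips_\alpha\subseteq\rips_{c\alpha}.
\end{equation}

\section{The Two Sparse Filtrations}\label{sec:sparse}

The \textbf{sparse filtration} $\Sp$ omits every edge that appears after one of its endpoints has been deleted:
\[
  \Sp_\alpha:=\bigl\{\sigma\subseteq P:\rdist(p,q)\le\min\{\alpha,t_p,t_q\}\text{ for all }p,q\in\sigma\bigr\}.
\]
The \textbf{sparse zigzag filtration} $\Q$ omits the deleted points themselves.
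Its complexes are $\Q_\alpha:=\rrips_\alpha[\net_\alpha]$ and $\cQ_\alpha:=\rrips_\alpha[\cnet_\alpha]$.
Let $0=a_0<a_1<\cdots$ list the values of $\rdist$ and the finite deletion times.
Then $\net_{a_i}=\cnet_{a_{i+1}}$, so we have inclusions
\[
  \Q:\qquad\cQ_{a_0}\hookleftarrow\Q_{a_0}\hookrightarrow\cQ_{a_1}\hookleftarrow\Q_{a_1}\hookrightarrow\cdots.
\]
At every scale, the definitions give
\begin{equation}\label{eq:chain}
  \Q_\alpha\subseteq\cQ_\alpha\subseteq\Sp_\alpha\subseteq\rrips_\alpha.
\end{equation}
In particular, $X[\net_\alpha]=\Q_\alpha$ for each of these four complexes $X$.

\section{Hierarchies from Net-Trees}\label{sec:nettrees}

If time is no concern, the usual nested nets give a hierarchy.
Let $M_i=P$ for those integers $i$ with $2^i$ less than the smallest interpoint distance.
For larger $i$, let $M_i$ be a maximal subset of $M_{i-1}$ with pairwise distances greater than $2^i$.
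Give each $p\in M_{i-1}\setminus M_i$ a parent in $M_i$ within distance $2^i$, and set $t_p=2^{i+1}/\e$.
The steps from $p$ to $\pi_\alpha(p)$ are bounded by distinct powers of two, each at most $\e\alpha/2$, which proves covering.
Packing holds because $2^{i-1}=\e t_p/4$.

For a fast construction, we use the following result.
Here $P_v$ is the set of leaves below a node $v$, and $\parent(v)$ is the parent node of $v$.

\begin{theorem}[{Har-Peled and Mendel~\cite[Definition~2.1 and Theorem~3.1]{hpm}}]\label{thm:nettree}
In $2^{O(d)}n\log n$ expected time, one can build a \textbf{net-tree} for $P$.
This is a rooted tree with $O(n)$ nodes and leaf set $P$, in which each node $v$ has a representative $\rep(v)\in P_v$ and a radius $\rad(v)\ge0$ such that
\begin{enumerate}
  \item radii increase strictly toward the root;
  \item every internal node has the same representative as one of its children;
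  \item $P_v\subseteq\ball(\rep(v),\rad(v))$; and
  \item $\ball(\rep(v),\kappa\,\rad(\parent(v)))\subseteq P_v$ if $v$ is not the root.
\end{enumerate}
\end{theorem}

In the notation of~\cite{hpm}, $\rad(v)=\frac{2\tau}{\tau-1}\tau^{\ell(v)}$ with $\tau=11$, which explains our value of $\kappa$.
By~(2), the nodes represented by $p$ form a path from the leaf $p$ up to a highest node $v_p$.
If $v_p$ is the root, make $p$ the root of the hierarchy.
Otherwise, set
\[
  p':=\rep(\parent(v_p))\qquad\text{and}\qquad t_p:=\rad(\parent(v_p))/\e.
\]

\begin{lemma}\label{lem:hierarchy}
These parents and deletion times form an $\e$-hierarchy.
\end{lemma}
\begin{proof}
The node $v_{p'}$ is a proper ancestor of $v_p$, so $0<t_p<t_{p'}$ by~(1).

For covering, suppose that $\pi_\alpha(p)\ne p$.
Then $\pi_\alpha(p)=q'$ for some $q$ among $p,p',p'',\dots$ with $t_q\le\alpha$.
The leaf $p$ lies below $\parent(v_q)$, so~(3) gives $\dist(p,q')\le\e t_q\le\e\alpha$.

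For packing, let $p\ne q$ and $t_p\le t_q$.
If $q$ were in $P_{v_p}$, then $v_q$ would be a proper descendant of $v_p$, forcing $t_q<t_p$.
So $q\notin P_{v_p}$, and~(4) gives $\dist(p,q)>\kappa\e t_p$.
\end{proof}

\section{Sparsification by Collapses}\label{sec:collapse}

We now remove the deleted points one at a time, from last to first.
The next lemma is the standard collapse of a cone, in the form that we need.

\begin{lemma}\label{lem:collapse}
Let $X$ be a complex with vertices in $P$, and let $\alpha\ge0$.
Suppose that for each $p\notin\net_\alpha$ there is a point $p^*\prec p$ such that $\sigma\cup\{p^*\}\in X$ for every $\sigma\in X$ whose last vertex is $p$.
Then $X[\net_\alpha]\hookrightarrow X$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $p$ be the last vertex of $X$.
If $p\in\net_\alpha$, then $X=X[\net_\alpha]$.
Otherwise, the simplices containing $p$ fall into pairs $(\sigma,\sigma\cup\{p^*\})$ with $p^*\notin\sigma$.
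Remove these pairs in order of decreasing dimension.
Each removal is an elementary collapse, because any other proper coface of $\sigma$ belongs to a pair of higher dimension.
What remains is $X[P\setminus\{p\}]$, which again satisfies the hypothesis, so we may repeat.
\end{proof}

\begin{lemma}\label{lem:equivalence}
All of the inclusions in~\eqref{eq:chain} are homotopy equivalences.
\end{lemma}
\begin{proof}
It suffices to show that Lemma~\ref{lem:collapse} applies to $\rrips_\alpha$, $\cQ_\alpha$, and $\Sp_\alpha$, since the inclusion of $\Q_\alpha$ into each of them is then a homotopy equivalence.
We take $p^*=p'$.
Let $t_p\le\alpha$, let $\sigma$ have last vertex $p$, and let $x$ be any vertex of $\sigma$, possibly $p$ itself.

If $\sigma\in\rrips_\alpha$, then $\rdist(p,x)\le\alpha$, and the Twin Lemma gives $\rdist(p',x)\le\alpha$.
Hence $\sigma\cup\{p'\}\in\rrips_\alpha$.
The same holds for $\cQ_\alpha$, because $t_{p'}>t_p$.

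If $\sigma\in\Sp_\alpha$, then $\rdist(p,x)\le t_p$, and the Twin Lemma at scale $t_p$ gives
\[
  \rdist(p',x)\le t_p\le\min\{\alpha,t_{p'},t_x\}.
\]
Hence $\sigma\cup\{p'\}\in\Sp_\alpha$.
\end{proof}

\section{Theoretical Guarantees}\label{sec:guarantees}

\subsection{The Approximation Factor}

\begin{theorem}\label{thm:approx}
For every finite metric space, the diagrams $\mathrm D\Sp$ and $\mathrm D\Q$ are equal, and they are $\frac1{1-2\e}$-approximations to $\mathrm D\rips$.
\end{theorem}
\begin{proof}
Inclusions commute, so by Lemma~\ref{lem:equivalence} the maps $\Sp_\alpha\hookrightarrow\rrips_\alpha$ induce an isomorphism of persistence modules.
For the same reason, the module of $\Q$ is isomorphic to that of
\[
  \rrips_{a_0}\xleftarrow{\ =\ }\rrips_{a_0}\hookrightarrow\rrips_{a_1}\xleftarrow{\ =\ }\rrips_{a_1}\hookrightarrow\cdots,
\]
which is $\rrips$ with each term repeated.
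Thus $\mathrm D\Sp=\mathrm D\rrips=\mathrm D\Q$.
By~\eqref{eq:sandwich} and Theorem~\ref{thm:stability}, this diagram is a $c$-approximation to $\mathrm D\rips$.
\end{proof}

\subsection{The Number of Simplices}

The neighbors of $p$ in $\Sp$ that precede it form the set
\[
  E(p):=\{x\prec p:\rdist(p,x)\le t_p\}.
\]
Put $m:=\lfloor(8/(\kappa\e))^d\rfloor=(1/\e)^{O(d)}$.

\begin{theorem}\label{thm:size}
If $P$ has doubling dimension at most $d$, then $\Sp$ and $\Q$ each have at most $m^kn=(1/\e)^{O(kd)}n$ simplices of dimension $k$, and at most $2^mn$ simplices in all.
\end{theorem}
\begin{proof}
The set $E(p)$ is empty if $p$ is the root.
Otherwise it lies in $\ball(p,2t_p)$ by Lemma~\ref{lem:close}, and its points are more than $\kappa\e t_p$ apart by packing.
So $|E(p)|\le m$.
A simplex of $\Sp$ consists of its last vertex $p$ and a subset of $E(p)$, which gives both bounds.
By~\eqref{eq:chain}, every simplex of $\Q$ is a simplex of $\Sp$.
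\end{proof}

A simplex with last vertex $p$ that is born in $\rrips$ at scale $b$ lies in $\cQ_\alpha$ exactly when $b\le\alpha\le t_p$.
So, the zigzag inserts and deletes each simplex at most once, and it can be read off from $\Sp$.

\section{An algorithm to list the simplices}\label{sec:algorithm}

The Twin Lemma says that a point can copy its neighbors from its parent:
\begin{equation}\label{eq:copy}
  E(p)=\{x\prec p:\rdist(p',x)\le t_p\}.
\end{equation}
The birth times of the edges are also easy to compute:
\begin{equation}\label{eq:birth}
  \rdist(p,x)=\min\{\dist(p,x),t_p\}\qquad\text{for }x\in E(p).
\end{equation}
Indeed, the inequality in~\eqref{eq:def} holds for all $\beta\ge t_p$ because $x\in E(p)$.
For $\beta<t_p$, neither point has been deleted, and it reads $\dist(p,x)\le\beta$.

The algorithm keeps a list $L(q)$ of pairs $(x,\rdist(q,x))$ for each point $q$, initially containing only $(q,0)$.
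It visits the points $p$ after the root in order, and does the following.
\begin{enumerate}
  \item Discard from $L(p')$ every pair $(x,b)$ with $b>t_p$. Record the points that remain as $E(p)$.
  \item For each $x\in E(p)$, compute $b=\rdist(p,x)$ by~\eqref{eq:birth}. Add $(x,b)$ to $L(p)$ and $(p,b)$ to $L(x)$.
\end{enumerate}

\begin{theorem}\label{thm:time}
The simplices of $\Sp$ and $\Q$ of dimension at most $k$, with the scales at which they enter and leave, can be listed in $2^{O(d)}n\log n+(1/\e)^{O(kd)}n$ expected time.
For fixed $\e$ and $d$, the entire filtrations can be built in $O(n\log n)$ expected time.
\end{theorem}
\begin{proof}
We check by induction along the order that Step~1 finds $E(p)$.
Every remaining point precedes $p$, and so lies in $E(p)$ by~\eqref{eq:copy}.
Conversely, let $x\in E(p)$.
Then $\rdist(p',x)\le t_p\le\min\{t_{p'},t_x\}$, so either $x=p'$ or $\{p',x\}$ is an edge of $\Sp$ between two points that precede $p$.
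In both cases, $x$ has been placed in $L(p')$.
It has not been discarded, because every threshold used so far is at least $t_p$.

Building the hierarchy and sorting the points takes $2^{O(d)}n\log n$ expected time.
Each pair examined in Step~1 is either discarded for good or yields a new edge, and each edge creates two pairs.
So, all of the edges are found in $O(mn)$ time.
The higher simplices and their birth times are found by testing which subsets of each $E(p)$ of size at most $k$ are cliques, in $m^{O(k)}n$ time.
For the entire filtrations, take $k=m$ and sort the $O(n)$ insertions and deletions.
\end{proof}

Theorems~\ref{thm:approx}, \ref{thm:size}, and~\ref{thm:time} together are the result stated in the introduction.

\section{The Weighted Filtrations}\label{sec:weighted}

Our filtrations meet all of the bounds in~\cite{sheehy}, but they are not the same complexes.
For completeness, we show that Lemma~\ref{lem:collapse} handles the original ones as well.

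Let $\eta:=\e(1-2\e)$.
The deletion times in~\cite{sheehy} are those of Lemma~\ref{lem:hierarchy} with $\eta$ in place of $\e$, and we use this $\eta$-hierarchy throughout the section.
The weights and weighted distances are
\begin{align*}
  w_p(\alpha)&:=\min\bigl\{\e\alpha,\ \tfrac12\max\{0,\alpha-t_p/c\}\bigr\},\\
  \dist_\alpha(p,q)&:=\dist(p,q)+w_p(\alpha)+w_q(\alpha).
\end{align*}
Let $\W_\alpha$ consist of the sets $\sigma$ with $\dist_\alpha(p,q)\le\alpha$ for all $p,q\in\sigma$.
These complexes are nested because the weights are $\frac12$-Lipschitz.
They satisfy $\rips_{\alpha/c}\subseteq\W_\alpha\subseteq\rips_\alpha$ because $0\le w_p(\alpha)\le\e\alpha$.
Sheehy's zigzag alternates between $\W_\alpha[\cnet_\alpha]$ and $\W_\alpha[\net_\alpha]$, and his ordinary filtration is $\U_\alpha:=\bigcup_{\beta\le\alpha}\W_\beta[\cnet_\beta]$.
A simplex with last vertex $p$ lies in $\U_\alpha$ exactly when it lies in $\W_{\min\{\alpha,t_p\}}$.

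\begin{theorem}
These two filtrations have the same persistence diagram, which is a $c$-approximation to $\mathrm D\rips$.
They also satisfy the asymptotic bounds of Theorems~\ref{thm:size} and~\ref{thm:time}.
\end{theorem}
\begin{proof}
Let $\beta\ge t_p$ and $q=\pi_{c\beta}(p)$.
Then $t_q>c\beta$, so $q\in\net_\beta$, $q\prec p$, and $w_q(\beta)=0$.
Covering gives $\dist(p,q)\le\eta c\beta=\e\beta=w_p(\beta)$.
By the triangle inequality, $\dist_\beta(q,x)\le\dist_\beta(p,x)$ for all $x$.
So, $q$ can be added to any simplex of $\W_\beta$ that contains $p$.

Taking $p^*=q$ with $\beta=\alpha$ shows that Lemma~\ref{lem:collapse} applies to $\W_\alpha$ and $\W_\alpha[\cnet_\alpha]$.
Taking $p^*=q$ with $\beta=t_p$ shows that it applies to $\U_\alpha$.
Hence the inclusions
\[
  \W_\alpha[\net_\alpha]\subseteq\W_\alpha[\cnet_\alpha]\subseteq\U_\alpha\subseteq\W_\alpha
\]
are homotopy equivalences, and the claim about diagrams follows as in Theorem~\ref{thm:approx}.

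For the size and time, double all deletion times to get an $(\eta/2)$-hierarchy, and let $\rdist$ and $\Sp$ be defined from it.
An edge $\{p,x\}$ of $\U$ with $x\prec p$ has $\dist(p,x)\le t_p$, so $\rdist(p,x)\le t_p/(1-\eta)\le2t_p$ by Lemma~\ref{lem:close}.
Thus every simplex of $\U$ is a simplex of $\Sp$.
Since $\eta/2\ge\e/6$, Theorems~\ref{thm:size} and~\ref{thm:time} count and list these candidates within the stated bounds.
The birth time of an edge in $\W$ is found in constant time from a piecewise linear inequality.
A candidate with last vertex $p$ belongs to both weighted filtrations if all of its edges are born by scale $t_p$, and to neither otherwise.
\end{proof}

\section{Conclusions and an Open Direction}

Linear-size approximation of the Vietoris--Rips filtration follows from two properties of the distance~\eqref{eq:def}.
It is close to the input metric, and it does not distinguish a deleted point from its parent.
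The first property gives the approximation factor.
The second gives both the collapses and the algorithm.

The packing property played no part in Theorem~\ref{thm:approx}, and the edges are found in time proportional to their number once the points are sorted.
Any tree with the covering property therefore gives a correct approximation.
It would be interesting to know how nearly one can minimize the number of simplices over all such trees.

\end{document}
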